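\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\begin{document}

\title[Existence of $g$-measures without regularity]{Existence of $g$-measures without regularity: a zero--one law and the critical growth of discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira, Gallo and Paccaut showed that, on a finite alphabet, a Ces\`aro limit of the chain driven by a $g$-function is a $g$-measure if it does not charge the discontinuities of $g$. We weaken their hypothesis to one which is necessary and sufficient for existence, for every measurable $g$ on every standard Borel alphabet.

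We then identify the only obstruction to existence: a measurable ``clock'' which, uniformly in the initial past, shows the right time less than once on average. This is a case of a minimax formula that determines the whole set of $g$-measures.

Finally, for $g\ge\epsilon$ on a finite alphabet, we find exactly which bounds on the growth of the set of discontinuities guarantee existence.
\end{abstract}

\maketitle

\section{Introduction}

A $g$-function prescribes the law of the next symbol of a process given its infinite past, and a $g$-measure is the law of a stationary process which obeys this prescription. We address two questions.
\begin{enumerate}
\item Which measurable $g$-functions have a $g$-measure, and what prevents the others from having one?
\item How large can the set $\D_g$ of discontinuities of $g$ be before existence may fail?
\end{enumerate}

The classical theory \cite{DF,Keane} assumes a finite alphabet and a continuous $g$, and existence then follows from compactness. Gallo and Paccaut \cite{GP} allowed a set of discontinuities of negative topological pressure. Ferreira, Gallo and Paccaut \cite[Theorem 1]{FGP} went further: if one starts the chain from a fixed past and a limit of its time averages gives no mass to $\D_g$, then this limit is a $g$-measure. Their condition is not necessary, since there are $g$-measures which are essentially discontinuous everywhere. Some condition is needed, since an example of Berger shows that $\inf g>0$ is not enough. Both examples can be found in \cite{FGP}. For non-null context trees with countably many contexts, the stationary measures are characterised in \cite{CCNPP}.

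\medskip

Concerning question 1, we assume only that $g$ is measurable and that the alphabet is standard Borel. Theorem \ref{th:cand} records, along with the symbols, the transition probabilities which produced them. The part of a limit on which the two are still related through $g$ is a $g$-measure, after normalisation, and every ergodic $g$-measure is obtained in this way. This contains the theorem of \cite{FGP}.

Our main result, Theorem \ref{th:main}, describes what happens when this construction fails. Call \emph{clock} a measurable function $N$ from pasts to $\{0,1,\dots\}$. Say that it is right at time $n$ if its value on the past at time $n$ is $n$. In a stationary process, every clock is right exactly once on average. We prove a converse: if there is no $g$-measure, then some clock is right fewer than $\delta$ times on average from \emph{every} initial past, with $\delta>0$ as small as we wish. The clock may have to be randomised when $g$ has atoms of mass arbitrarily close to $1$. More generally, clocks compute the supremum of $\int f\,d\mu$ over all $g$-measures $\mu$, for every measurable $f$ with values in $[0,1]$. The closest results we know are the theorems of Nadkarni \cite{Nad} and Miller \cite{Miller} on countable Borel equivalence relations, which we discuss in Section \ref{sec:rem}.

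\medskip

Concerning question 2, let the alphabet $A$ be finite and $g\ge\epsilon$. Existence was known when the exponential growth rate of $\D_g$ is less than $[1-(|A|-1)\epsilon]^{-1}$ \cite{GP,FGP}. Theorem \ref{th:growth} gives a necessary and sufficient condition for an arbitrary bound on the growth to imply existence. The critical rate is strictly larger than the known one, and at the critical rate the answer is given by an integral test.

\medskip

Section \ref{sec:main} contains the definitions and the general results, and Section \ref{sec:pos} treats question 2. Examples are given in Section \ref{sec:ex}, further remarks in Section \ref{sec:rem}, and the proofs in Section \ref{sec:proofs}.

\section{Measurable $g$-functions and existence of $g$-measures}\label{sec:main}

\subsection{Notation}
Let $\NN=\{0,1,\dots\}$. The alphabet $A$ is a non-empty Borel subset of a compact metric space $\bar A$. This covers all standard Borel spaces, and all Polish spaces with their own topology. For finite $A$ we take $\bar A=A$. Put $\XX=A^\ZZ$ and $\XX^-=A^{\{\dots,-2,-1\}}$. For $y\in\XX$, the past at time $n$ is $y_{<n}=\dots y_{n-2}y_{n-1}\in\XX^-$, and $y_m^n=y_m\dots y_n$. If $x\in\XX^-$ and $v$ is a finite string, $xv\in\XX^-$ is their concatenation. On any space of bi-infinite sequences, $T$ is the shift $(Ty)_n=y_{n+1}$. We write $\mathcal P(E)$ for the space of Borel probability measures on $E$, with the weak topology, and $\mu(f)=\int f\,d\mu$.

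\subsection{$g$-functions}
A \emph{$g$-function} is a Borel map $x\mapsto g(\cdot|x)$ from $\XX^-$ to $\mathcal P(A)\subset\mathcal P(\bar A)$, and $\D_g$ is the set of its discontinuity points. Let $\mu^x\in\mathcal P(\XX)$ be the law under which $y_{<0}=x$ and, for each $n\ge0$, $y_n$ has conditional law $g(\cdot|y_{<n})$ given $y_{<n}$. The successive pasts form a Markov chain with transition operator
\[
Pf(x)=\int f(xa)\,g(da|x),\qquad\text{so that}\qquad P^nf(x)=\int f(y_{<n})\,d\mu^x(y).
\]

\subsection{The existence problem}
A stationary $\mu\in\mathcal P(\XX)$ is \emph{compatible} with $g$, or is a \emph{$g$-measure}, if $g(\cdot|y_{<0})$ is the conditional law of $y_0$ given $y_{<0}$. These measures form the set $\M_T(g)$. We identify a stationary measure with the law of $y_{<0}$. Then $\M_T(g)$ is the set of $P$-invariant probability measures on $\XX^-$.

Following \cite{FGP}, a \emph{candidate} is a limit point $\bar\mu$ in $\mathcal P(\bar A^\ZZ)$, for some $x\in\XX^-$, of
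\[
\bar\mu^{x,k}=\frac1k\sum_{i=0}^{k-1}\mu^x\circ T^{-i},\qquad k\to\infty.
\]
Candidates are stationary. Theorem 1 of \cite{FGP} says that, for finite $A$, a candidate with $\bar\mu(\D_g)=0$ is compatible.

\subsection{A general existence result}
Let $Z=\bar A\times\mathcal P(\bar A)$, a compact space, and let $(X_i,G_i)_{i\in\ZZ}$ be the coordinates of $Z^\ZZ$. Define $J:\XX\to Z^\ZZ$ by $(Jy)_i=(y_i,g(\cdot|y_{<i}))$. This map commutes with $T$, and its image is the invariant Borel set
\[
\Gamma=\{X\in\XX\text{ and }G_i=g(\cdot|X_{<i})\text{ for all }i\in\ZZ\}.
\]
An \emph{extended candidate} is a limit point $\hat\mu$ of $\bar\mu^{x,k}\circ J^{-1}$. The law of $X$ under $\hat\mu$ is a candidate, and by compactness every candidate is of this form. Finally let
\[
\C_g=\{y\in\XX:\ y_{<n}\notin\D_g\text{ for all }n\in\ZZ\}.
\]

\begin{Theo}\label{th:cand}
Let $g$ be any $g$-function.
\begin{enumerate}
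\item[(a)] If an extended candidate satisfies $\hat\mu(\Gamma)>0$, then the law of $X$ under $\hat\mu(\cdot|\Gamma)$ belongs to $\M_T(g)$.
\item[(b)] Under every extended candidate, $\{X\in\C_g\}\subset\Gamma$ almost surely. If a candidate satisfies $\bar\mu(\C_g)>0$, then $\bar\mu(\cdot|\C_g)\in\M_T(g)$.
\item[(c)] Conversely, let $\mu\in\M_T(g)$. For $\mu$-almost every $x$, the sequence $\bar\mu^{x,k}\circ J^{-1}$ converges to a measure carried by $\Gamma$. If $\mu$ is ergodic, the limit is $\mu\circ J^{-1}$.
\end{enumerate}
\end{Theo}

The theorem of \cite{FGP} is the case of (b) in which $A$ is finite and $\bar\mu(\C_g)=1$. Part (a) can apply even when $\D_g=\XX^-$ (Subsection \ref{ex:queue}). On infinite alphabets no tightness is required.

\subsection{The obstruction to existence}
For bounded Borel $f:\XX^-\to\mathbb R$, define the upper mean
\[
\bar m(f)=\limsup_{n\to\infty}\ \sup_{x\in\XX^-}\frac1n\sum_{i=0}^{n-1}P^if(x).
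\]
A \emph{clock} is a Borel map $N:\XX^-\to\NN$. A \emph{randomised clock} is a sequence $w=(w_n)_{n\ge0}$ of non-negative Borel functions on $\XX^-$ with $\sum_nw_n=1$. A clock is the case $w_n=\one_{\{N=n\}}$. For $f\ge0$ put
\[
R_wf=\sum_{n\ge0}P^n(w_nf),
\]
and write $R_Nf$ in the case of a clock. Thus
\[
R_N1(x)=\int\#\{n\ge0:N(y_{<n})=n\}\,d\mu^x(y).
\]

\begin{Theo}\label{th:main}
For every $g$-function and every Borel $f:\XX^-\to[0,1]$,
\begin{equation}\label{eq:main}
\sup_{\mu\in\M_T(g)}\mu(f)=\inf_V\ \sup_{k\in\NN}\bar m\big(f\one_{\{V\le k\}}\big)=\inf_w\ \sup_{x\in\XX^-}R_wf(x).
\end{equation}
Here $\sup\emptyset=0$, $V$ ranges over Borel maps $\XX^-\to\NN$, and $w$ ranges over randomised clocks. If $\rho:=\sup_{x,a}g(\{a\}|x)<1$, the last infimum may be restricted to clocks.
\end{Theo}

The last two expressions in \eqref{eq:main} involve only the chains started from fixed pasts. No topology and no limit measure appear in them. For $f=1$ their value is $0$ or $1$, and together with Theorem \ref{th:cand} this answers question 1.

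\begin{Cor}\label{cor:01}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\M_T(g)\ne\emptyset$.
\item[(ii)] Some extended candidate gives positive mass to $\Gamma$.
\item[(iii)] There is $\delta>0$ such that $\sup_k\bar m(\one_{\{V\le k\}})\ge\delta$ for every Borel $V:\XX^-\to\NN$.
\item[(iv)] There is $\delta>0$ such that $\sup_xR_w1(x)\ge\delta$ for every randomised clock $w$.
\end{enumerate}
When they hold, one can take $\delta=1$. If $\rho<1$, it suffices to consider clocks in \textup{(iv)}.
\end{Cor}

In (iii), $\delta$ cannot be allowed to depend on $V$ (Subsection \ref{ex:rot}).

Let $\Lambda(f)$ denote the right-hand side of \eqref{eq:main}. It also decides compatibility and uniqueness.

\begin{Cor}\label{cor:set}
A stationary $\nu\in\mathcal P(\XX)$ is compatible with $g$ if and only if $\nu(f)\le\Lambda(f)$ for all Borel $f:\XX^-\to[0,1]$. There is exactly one $g$-measure if and only if $\Lambda(f)+\Lambda(1-f)=1$ whenever $f$ is the indicator of a cylinder.
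\end{Cor}

\section{Specialising to strongly positive $g$-functions}\label{sec:pos}

In this section $2\le|A|<\infty$ and $0<\epsilon<1/|A|$. We write $g\ge\epsilon$ if $g(a|x)\ge\epsilon$ for all $a$ and $x$. Then $\rho<1$, so Theorem \ref{th:main} needs no randomisation.

For $D\subset\XX^-$ let $D^n=\{x_{-n}^{-1}:x\in D\}$. As in \cite{GP,FGP}, we measure the size of $\D_g$ by $|\D_g^n|$. Consider the probability vector
\[
p=(1-(|A|-1)\epsilon,\ \epsilon,\dots,\epsilon)
\]
on $A$ and the random walk $S_n=-\sum_{i=1}^n\log p(\zeta_i)$, where the $\zeta_i$ are i.i.d.\ with law $p$. Let $H=\EE S_1$, which is the entropy of $p$, and let $\sigma^2=\operatorname{Var}S_1>0$.

\begin{Theo}\label{th:growth}
For any sequence of real numbers $d(n)\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $g\ge\epsilon$ with $|\D_g^n|\le d(n)$ for all large $n$ has a $g$-measure.
\item[(ii)] For every such $g$, all candidates are compatible.
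\item[(iii)] $\PP(S_n>\log d(n)\text{ infinitely often})=1$.
\end{enumerate}
\end{Theo}

The counterexample built when (iii) fails is a probabilistic context tree in the sense of \cite{FGP}. The threshold is therefore the same for variable length memory chains.

Let $\psi$ be positive and non-decreasing. By the integral test of Feller \cite{Feller}, the probability that $S_n>nH+\sigma\sqrt n\,\psi(n)$ infinitely often is $1$ if the series below diverges, and $0$ otherwise. This gives the following.

\begin{Cor}
The conditions $g\ge\epsilon$ and $|\D_g^n|\le\exp(nH+\sigma\sqrt n\,\psi(n))$ for all large $n$ guarantee existence if and only if
\[
\sum_n\frac{\psi(n)}n\,e^{-\psi(n)^2/2}=\infty.
\]
In particular, for $c>0$, the bound $\exp(nH+c\sqrt{2n\log\log n})$ guarantees existence if and only if $c\le\sigma$.
\end{Cor}

So $\limsup_n|\D_g^n|^{1/n}<e^H$ suffices, and $e^H$ is optimal. The constant in \cite{GP,FGP} is $1/\max p$, which is always smaller. For $|A|=2$ and $\epsilon=0.1$, the two constants are $1.384\ldots$ and $1.111\ldots$

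\section{Explicit examples}\label{sec:ex}

\subsection{Existence when every past is a discontinuity}\label{ex:queue}
On $A=\{-1,+1\}$ let
\[
h_m(x)=\max_{0\le n\le m}\Big(-\sum_{i=1}^nx_{-i}\Big),\qquad h=\sup_mh_m.
\]
Take any continuous $g$-functions $g^{(k)}$, $k\in\NN$, with $g^{(k)}(+1|\cdot)\ge0.7$. Put $g(\cdot|x)=g^{(h(x))}(\cdot|x)$ if $h(x)<\infty$, and $g(+1|x)=0.6$ otherwise. Both $\{h<\infty\}$ and $\{h=\infty\}$ are dense, so $\D_g=\XX^-$.

The set $K_m=\{h=h_m\}$ is closed and the restriction of $g$ to it is continuous. Start from the past $x$ made of $+1$'s. Then $h$ remains finite, so every symbol is $+1$ with conditional probability at least $0.7$. If $y_{<i}\notin K_m$, its last $n$ symbols have a negative sum for some $n>m$. Hoeffding's inequality gives
\[
\mu^x(y_{<i}\notin K_m)\le\delta_m:=\sum_{n>m}e^{-0.08n},\qquad i\ge0.
\]
The closed set $\{X_{<0}\in K_m,\ G_0=g(\cdot|X_{<0})\}$ thus has mass at least $1-\delta_m$ under any extended candidate $\hat\mu$ from $x$. Letting $m\to\infty$ and using stationarity, we get $\hat\mu(\Gamma)=1$. Every candidate from $x$ is therefore compatible.

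\subsection{A clock for Berger's example}\label{ex:berger}
On $A=\{0,1\}$ let $\bar s(x)=\limsup_n\frac1n\sum_{i=1}^nx_{-i}$. Berger's function (see \cite{FGP}) is $g_B(1|x)=0.3$ if $\bar s(x)>1/2$, and $g_B(1|x)=0.7$ otherwise.

Fix $m\ge1$. Let $N(x)$ be the least $n\ge m$ such that the frequency of $1$ in $x_{-n}^{-1}$ is above $0.4$ in the first case, and below $0.6$ in the second. It is finite for every $x$. Appending symbols does not change $\bar s$, so under $\mu^x$ the new symbols are i.i.d.\ with mean $g_B(1|x)$. Hence $R_N1\le\sum_{n\ge m}e^{-n/50}$, which tends to $0$ as $m\to\infty$. In particular $\M_T(g_B)=\emptyset$.

\subsection{Non-existence without complete escape}\label{ex:rot}
For a Markov chain on a countable set with no invariant probability measure, each finite set is visited with frequency zero. One might expect that, in the same way, $\M_T(g)=\emptyset$ gives a single $V$ with $\bar m(\one_{\{V\le k\}})=0$ for all $k$. This is false. Related obstructions for Borel group actions are given in \cite{IM}.

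\begin{Prop}
There is a $g$-function $g\ge1/4$ on $\{0,1\}$ with no $g$-measure, such that $\sup_k\bar m(\one_{\{V\le k\}})>0$ for every Borel $V:\XX^-\to\NN$.
\end{Prop}

\begin{proof}
Fix an irrational $\alpha$. Let $C\subset\mathbb R/\ZZ$ be a dense $G_\delta$ set of Lebesgue measure zero with $C+\alpha=C$; one obtains it by intersecting the translates by $\ZZ\alpha$ of any null dense $G_\delta$. Put $r(t)=\frac12+\frac14\cos2\pi t$. Let $\nu_t$ be the law on $\XX^-$ with independent coordinates and $\nu_t(x_{-j}=1)=r(t-j\alpha)$. Write $\tau(x)=t$ if
\[
\frac1n\sum_{j=1}^nx_{-j}e^{2\pi\mathrm ij\alpha}\longrightarrow\frac18e^{2\pi\mathrm it}.
\]
The law of large numbers gives $\nu_t(\tau=t)=1$. Also $\tau(xa)=\tau(x)+\alpha$, each side being defined when the other is. Set $g(1|x)=r(\tau(x))$ on $E_0=\{\tau\in C\}$, and $g=g_B$ elsewhere.

If $\mu$ is stationary, the image of $\mu|_{E_0}$ under $\tau$ is invariant under rotation by $\alpha$ and carried by $C$. Hence $\mu(E_0)=0$. A $g$-measure would thus be a $g_B$-measure, so there is none.

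Given $V$, the Borel sets $C_k=\{t\in C:\nu_t(V\le k)\ge1/2\}$ cover $C$. One of them is therefore comeagre in a non-empty open interval $I$. By Baire's theorem, some $t\in C$ has an orbit which avoids the meagre set $I\setminus C_k$. Since $\nu_tP^i=\nu_{t+i\alpha}$,
\[
\frac1n\sum_{i<n}\nu_t\big(P^i\one_{\{V\le k\}}\big)\ge\frac{\#\{0\le i<n:t+i\alpha\in I\}}{2n}\longrightarrow\frac{|I|}2.\qedhere
\]
\end{proof}

\section{Some further remarks}\label{sec:rem}

\subsection{General Markov kernels}
The first equality in \eqref{eq:main} holds for any Markov kernel on a standard Borel space. We prove it in the following form.

\begin{Prop}\label{prop:markov}
Let $Q$ be a Markov kernel on a standard Borel space $E$, and let $f:E\to[0,1]$ be Borel. Let $c$ be the supremum of $\pi(f)$ over the $Q$-invariant probability measures $\pi$, with $c=0$ if there is none. For every $\eta\in(0,1)$ there is a Borel $V:E\to\NN$ such that, everywhere on $E$ and for all $n,k$,
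\[
(1-\eta)\sum_{i=0}^{n-1}Q^i\big(f\one_{\{V\le k\}}\big)\le(c+\eta)n+k(k+1).
\]
\end{Prop}

Earlier criteria for invariant measures concern kernels which are Feller \cite{LS} or Feller outside an exceptional set \cite{Las}, or start from an auxiliary measure \cite{BCR}. Theorem \ref{th:cand} is a Krylov--Bogolyubov argument in the tradition of \cite{Las,LS}, where one keeps the well-behaved part of a limit of averages. Recording $G_i$ in the limit is the usual relaxation behind Young measures.

\subsection{Relation to compressibility}
Nadkarni \cite{Nad} proved that a Borel automorphism has no invariant probability measure exactly when some Borel injection maps each orbit to a proper subset of itself. Chen \cite{Chen} developed a general duality between equidecompositions and invariant measures for countable Borel equivalence relations. Miller \cite{Miller} extended Nadkarni's theorem to measures with a prescribed positive Radon--Nikodym cocycle on such a relation. His obstruction is a finite-to-one compression \emph{over an auxiliary finite subequivalence relation}.

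If $A$ is countable and $g>0$, then $g(a|x)$ defines such a cocycle between $xa$ and $x$, away from eventually periodic pasts. Miller's theorem thus gives an existence criterion in that case. In his language, $R_N1(x)$ is the size of the fibre over $x$ of the map which erases the last $N$ symbols of a past. When $\rho<1$ and there is no $g$-measure, Theorem \ref{th:main} gives a compression of this special form. It has uniformly small fibres and needs no auxiliary relation, although we do not claim that it is finite-to-one. Theorem \ref{th:main} also covers general $f$, as well as uncountable alphabets, for which the relation is no longer countable.

Two devices in its proof are borrowed. Sorting orbits according to whether their averages diverge or lose mass comes from the work around Nadkarni's theorem; see Hochman \cite{Hoch}. Lemma \ref{lem:fill} is a variant of the filling scheme of Chacon and Ornstein \cite{CO}.

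\subsection{Randomisation cannot always be avoided}
Take $A=\ZZ$ and $g(\cdot|x)=\delta_{x_{-1}+1}$, which has no $g$-measure. Let $N$ be a clock and $z=(\dots,-2,-1)$. If $x$ is obtained by erasing the last $N(z)$ symbols of $z$, the chain started from $x$ is at $z$ at time $N(z)$. Hence $R_N1(x)\ge1$.

\section{Proofs}\label{sec:proofs}

Let $\Psi$ be the countable family of continuous functions on $Z^\ZZ$ of the form
\[
\psi=F\big((X_i,G_i)_{-m\le i<0}\big)\,\big(u(X_0)-G_0(u)\big),
\]
where $m\ge1$, and $F$ and $u$ range over countable dense subsets of $C(Z^m)$ and $C(\bar A)$. Call a stationary $\lambda\in\mathcal P(Z^\ZZ)$ \emph{calibrated} if $\lambda(\psi)=0$ for all $\psi\in\Psi$.

\begin{Lem}\label{lem:cal}
Let $\lambda$ be calibrated, and let $B\subset\Gamma$ be an invariant Borel set with $\lambda(B)>0$. Then the law of $X$ under $\lambda(\cdot|B)$ belongs to $\M_T(g)$.
\end{Lem}

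\begin{proof}
This law is stationary and carried by $\XX$. Let $\mathcal G=\sigma((X_i,G_i):i<0)$. By density, $\EE_\lambda[u(X_0)-G_0(u)|\mathcal G]=0$ for all $u\in C(\bar A)$. The set $B$ agrees almost surely with a set of $\mathcal G$, as one sees by approximating it by cylinders and shifting these into the past. So, for bounded Borel $F$,
\[
\int_BF(X_{<0})u(X_0)\,d\lambda=\int_BF(X_{<0})G_0(u)\,d\lambda.
\]
Since $G_0=g(\cdot|X_{<0})$ on $B$, this is compatibility.
\end{proof}

If $\mu\in\M_T(g)$, then $\mu\circ J^{-1}$ is calibrated. The lemma thus also shows that conditioning a $g$-measure on an invariant set of positive measure gives a $g$-measure.

\begin{proof}[Proof of Theorem \ref{th:cand}]
For $\psi\in\Psi$, the variables $\psi(T^iJy)$, $i\ge0$, are martingale differences under $\mu^x$. Hence $\psi$ has mean zero under each $\bar\mu^{x,k}\circ J^{-1}$. Extended candidates are stationary, being Ces\`aro limits, so they are calibrated. Lemma \ref{lem:cal} gives (a).

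For (b), let $\mathsf G$ be the closure of $\{(x,g(\cdot|x)):x\in\XX^-\}$ in $\bar A^{\{\dots,-2,-1\}}\times\mathcal P(\bar A)$. The set $\{(X_{<n},G_n)\in\mathsf G\text{ for all }n\}$ is closed and contains $\Gamma$, so it carries every extended candidate. If $x\in\XX^-\setminus\D_g$ and $(x,q)\in\mathsf G$, then $q=g(\cdot|x)$. This proves the inclusion. For the second statement, apply Lemma \ref{lem:cal} to $B=\Gamma\cap\{X\in\C_g\}$.

For (c), let $(\mu_y)$ be a regular conditional probability of $\mu$ given the invariant $\sigma$-algebra of $\XX$. Birkhoff's theorem, applied to a countable dense subset of $C(Z^\ZZ)$, gives
\[
\frac1k\sum_{i<k}\delta_{T^iJy}\longrightarrow\mu_y\circ J^{-1}\qquad\text{for $\mu$-almost every }y.
\]
As $\mu=\int\mu^x\,d\mu(x)$, this holds $\mu^x$-almost surely for almost every $x$. By dominated convergence, $\bar\mu^{x,k}\circ J^{-1}$ then converges to $\int\mu_y\circ J^{-1}\,d\mu^x(y)$, which is carried by $\Gamma$. If $\mu$ is ergodic, we can take $\mu_y=\mu$.
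\end{proof}

The proof of Proposition \ref{prop:markov} uses two classical facts.
\begin{enumerate}
\item[(LS)] Every Borel subset of a Polish space is the image of a closed subset of $\NN^\NN$ under a continuous bijection, and the inverse of this bijection is Borel (Lusin--Souslin, see \cite[13.7 and 15.2]{Kechris}).
\item[(B)] For $0<\alpha<\beta$ and $\eta>0$ there is an integer $M(\alpha,\beta,\eta)$ with the following property. For every stationary sequence $(\upsilon_i)_{i\ge0}$ with values in $[0,1]$, the averages $\frac1n\sum_{i<n}\upsilon_i$ pass at least $M$ times from below $\alpha$ to above $\beta$ with probability at most $\eta$ (Bishop \cite{Bishop}; see also \cite{KW}).
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:markov}]
Realise $E$ as a Borel subset of a compact metric space $\bar E$. Regard $Q$ as the $g$-function $x\mapsto Q(x_{-1},\cdot)$ on the alphabet $E$. In this proof $J$, $\Gamma$ and $\Psi$ refer to that $g$-function, so $(Jy)_i=(y_i,Q(y_{i-1},\cdot))$. Let
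\[
\Omega=\Big\{y\in E^\ZZ:\ \frac1n\sum_{i=0}^{n-1}\psi(T^iJy)\to0\text{ for all }\psi\in\Psi\Big\}.
\]
This Borel set is invariant. It depends only on $(y_i)_{i\ge0}$, since each $\psi\circ J$ is bounded and depends on finitely many coordinates. Let $\PP_e$ be the law of the Markov chain with $y_0=e$. The strong law for bounded martingale differences gives $\PP_e(\Omega)=1$ for all $e$.

Put $b=c+\eta$. We shall construct a Borel map $W:\Omega\to\NN$, depending only on $(y_i)_{i\ge0}$, such that
\begin{equation}\label{eq:path}
\sum_{i=0}^{n-1}f(y_i)\one_{\{W(T^iy)\le k\}}\le bn+k(k+1)\qquad\text{for all }y\in\Omega\text{ and all }n,k.
\end{equation}

\emph{Step 1: a compactification.}
Apply (LS) to the Borel set $\{(e,Q(e,\cdot),f(e)):e\in E\}$. We get a Borel bijection $\xi$ from $E$ onto a closed subset of $\NN^\NN$, such that $(e,Q(e,\cdot),f(e))$ is a continuous function of $\xi(e)$. Put $\Phi(e)=(e,Q(e,\cdot),f(e),\xi(e))$, and let $K$ be the closure of $\Phi(E)$ in the compact space
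\[
\bar E\times\mathcal P(\bar E)\times[0,1]\times(\NN\cup\{\infty\})^\NN.
\]
By the choice of $\xi$, a point of $K$ lies in $\Phi(E)$ if and only if its last component lies in $\NN^\NN$.

For $z=(e_i,q_i,r_i,s_i)_{i\in\ZZ}\in K^\ZZ$ and $j,l\in\NN$, set
\[
L_j(z)=\max_{0\le i,m\le j}s_i(m),\qquad F_{j,l}(z)=r_0\one_{\{L_j(z)\le l\}}.
\]
Each $F_{j,l}$ is continuous. We identify $E^\ZZ$ with a subset of $K^\ZZ$ by applying $\Phi$ to each coordinate. On this subset $L_j$ is finite and $F_{j,l}(y)=f(y_0)\one_{\{L_j(y)\le l\}}$. Let $\Omega_1$ be the invariant Borel set of those $y\in\Omega$ for which all the limits
\[
a_{j,l}(y)=\lim_n\frac1n\sum_{i=0}^{n-1}F_{j,l}(T^iy)
\]
exist.

\emph{Step 2: $\inf_j\sup_la_{j,l}(y)\le c$ for $y\in\Omega_1$.}
Let $\lambda'\in\mathcal P(K^\ZZ)$ be a limit point of $\frac1n\sum_{i<n}\delta_{T^iy}$. It is stationary and $a_{j,l}(y)=\lambda'(F_{j,l})$. By monotone convergence,
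\[
\inf_j\sup_la_{j,l}(y)=\int_Br_0\,d\lambda',\qquad B=\{z:z_i\in\Phi(E)\text{ for all }i\ge0\}.
\]
The sets $T^nB$ decrease to $E^\ZZ$ and have the same measure, so $B=E^\ZZ$ almost surely. The continuous map $z\mapsto(e_i,q_{i-1})_{i\in\ZZ}$ commutes with $T$ and extends $J$. Since $y\in\Omega$, it sends $\lambda'$ to a calibrated measure $\lambda$. It maps $E^\ZZ$ to $\Gamma$, and $r_0=f(e_0)$ on $E^\ZZ$. Therefore
\[
\int_Br_0\,d\lambda'\le\int_\Gamma f(X_0)\,d\lambda\le c.
\]
The last inequality is trivial if $\lambda(\Gamma)=0$. Otherwise it holds because, by Lemma \ref{lem:cal}, the law of $X_0$ under $\lambda(\cdot|\Gamma)$ is $Q$-invariant.

\emph{Step 3: definition of $W$ on $\Omega_1$.}
Let $j(y)$ be the least $j$ with $\sup_la_{j,l}(y)<b$, and note that $j(Ty)=j(y)$. Put $L(y)=L_{j(y)}(y)$. Let $W(y)$ be the least integer $k\ge L(y)$ such that
\begin{equation}\label{eq:W}
\sum_{i=0}^{n-1}F_{j(y),L(y)}(T^iy)\le bn+k\qquad\text{for all }n.
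\end{equation}
It exists because $a_{j(y),L(y)}(y)<b$.

To check \eqref{eq:path}, let $I=\{0\le i<n:W(T^iy)\le k\}$, which we may assume non-empty. Let $i_1<\dots<i_m$ be the elements of $I$ at which $L(T^iy)$ is strictly larger than at all earlier elements of $I$, and put $i_{m+1}=n$. We have $m\le k+1$, since $L\le W$. For $i\in I\cap[i_r,i_{r+1})$ we have $L(T^iy)\le l_r:=L(T^{i_r}y)$, and so $f(y_i)=F_{j(y),l_r}(T^iy)$. Applying \eqref{eq:W} to $T^{i_r}y$, we get
\[
\sum_{i\in I\cap[i_r,i_{r+1})}f(y_i)\le b(i_{r+1}-i_r)+k.
\]
Summing over $r$ gives \eqref{eq:path}.

\emph{Step 4: definition of $W$ on $\Omega\setminus\Omega_1$.}
Enumerate the quadruples $(j,l,\alpha,\beta)$ with $0<\alpha<\beta$ rational. Choose the first one for which the averages of $F_{j,l}(T^iy)$ have lower limit less than $\alpha$ and upper limit greater than $\beta$. The choice is the same for $y$ and $Ty$. Let $W(y)$ be the least $k$ such that the first $k$ of these averages pass $M=M(\alpha,\beta,\eta)$ times from below $\alpha$ to above $\beta$.

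Repeat the string $(F_{j,l}(T^iy))_{0\le i<n}$ periodically, and read it from a uniformly chosen position $i\in[0,n)$. This gives a stationary sequence. If $i\le n-k$ and $W(T^iy)\le k$, its averages make at least $M$ passages. By (B), there are at most $\eta n$ such positions. So the left-hand side of \eqref{eq:path} is at most $\eta n+k$, and \eqref{eq:path} holds on all of $\Omega$.

\emph{Step 5: from paths to states.}
Let $V(e)$ be the least $k$ with $\PP_e(W\le k)\ge1-\eta$. This is a finite Borel function. The Markov property gives
\[
(1-\eta)Q^i\big(f\one_{\{V\le k\}}\big)(e)\le\EE_e\big[f(y_i)\PP_{y_i}(W\le k)\big]=\EE_e\big[f(y_i)\one_{\{W(T^iy)\le k\}}\big].
\]
Sum over $i<n$ and use \eqref{eq:path}.
\end{proof}

We return to the operator $P$ on $\XX^-$. The next lemma turns an inequality between long-run averages into a pointwise one.

\begin{Lem}\label{lem:fill}
Assume $\rho<1$. Let $\varphi:\XX^-\to[0,1]$ and $h:\XX^-\to[0,\infty)$ be bounded Borel functions with $\bar m(\varphi-h)\le0$. For every $\eta>0$ there is a bounded clock $N$ such that $R_N\varphi\le h+2\eta$.
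\end{Lem}

\begin{proof}
Write $\Sigma_n=\sum_{i<n}P^i$, $u=\varphi-h$ and $h'=h+\eta$. Choose $m$ with $\Sigma_mu\le m\eta$. Let $\phi_0$ be $\frac1m\sum_{j<m}\Sigma_ju$ plus a constant which makes it non-negative. Then
\[
\phi_0-P\phi_0=u-\tfrac1m\Sigma_mu\ge\varphi-h'.
\]
Choose $s\ge1$ with $\rho^s/(1-\rho)\le\eta/2$, and put $\phi=\phi_0+s-\Sigma_s\varphi$. This function is bounded and non-negative, and
\begin{equation}\label{eq:flow}
P^s\varphi+P\phi\le h'+\phi.
\end{equation}
The function $\theta=h'/(h'+\phi)$ satisfies $\theta_0\le\theta\le1$ for some constant $\theta_0>0$. Define $r_s=P^s\varphi$ and $r_{n+1}=P((1-\theta)r_n)$ for $n\ge s$. For all $t\ge s$,
\begin{equation}\label{eq:r}
r_t\le(1-\theta_0)^{t-s},\qquad\sum_{n=s}^tr_n\le h'+\phi.
\end{equation}
The first bound is clear. The second holds for $t=s$ by \eqref{eq:flow}. If it holds for $t$, then
\[
\sum_{n=s}^{t+1}r_n=P^s\varphi+P\Big((1-\theta)\sum_{n=s}^tr_n\Big)\le P^s\varphi+P\phi\le h'+\phi.
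\]
Now fix $t>s$ with $(1-\theta_0)^{t-s}\le\eta/2$.

We construct a Borel partition $D_s,\dots,D_t$ of $\XX^-$, starting from $C_s=\XX^-$. Given $C_n$, put $q_n=P^n(\varphi\one_{C_n})$. For $s\le n<t$, we choose $D_n\subset C_n$ with
\begin{equation}\label{eq:round}
\theta q_n\le P^n(\varphi\one_{D_n})\le\theta q_n+\rho^n,
\end{equation}
and set $C_{n+1}=C_n\setminus D_n$. Finally $D_t=C_t$.

To obtain \eqref{eq:round}, take a Borel injection $\iota:A^n\to[0,1]$ and let
\[
U(x,a)=\int(\varphi\one_{C_n})(y_{<n})\,\one_{\{\iota(y_0^{n-1})\le a\}}\,d\mu^x(y).
\]
As a function of $a\in\mathbb R$, this is non-decreasing and right-continuous. It vanishes for $a<0$, equals $q_n(x)$ at $a=1$, and has jumps at most $\rho^n$. Let $a(x)$ be the least $a\in[0,1]$ with $U(x,a)\ge\theta(x)q_n(x)$; it is a Borel function of $x$. Each past can be written uniquely as $xv$ with $v\in A^n$, and $D_n=\{xv\in C_n:\iota(v)\le a(x)\}$ satisfies \eqref{eq:round}.

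The first inequality of \eqref{eq:round} gives
\[
q_{n+1}=P\big(q_n-P^n(\varphi\one_{D_n})\big)\le P((1-\theta)q_n),
\]
so $q_n\le r_n$ for $s\le n\le t$. Put $N=n$ on $D_n$. By \eqref{eq:r} and the second inequality of \eqref{eq:round},
\[
R_N\varphi\le\theta\sum_{n=s}^{t-1}r_n+\frac{\rho^s}{1-\rho}+r_t\le h'+\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $c$ be the left-hand side of \eqref{eq:main}. If $\mu\in\M_T(g)$, then $P$-invariance gives
\[
\mu(f)=\sup_k\mu(f\one_{\{V\le k\}})\le\sup_k\bar m(f\one_{\{V\le k\}}),\qquad \mu(f)=\mu(R_wf)\le\sup_xR_wf(x).
\]
Both infima are therefore at least $c$.

Fix $\eta\in(0,1)$ and put $b=(c+\eta)/(1-\eta)$. Proposition \ref{prop:markov}, with $E=\XX^-$ and $Q=P$, gives $V$ such that
\begin{equation}\label{eq:V}
\bar m(f\one_{\{V\le k\}})\le b\qquad\text{for all }k.
\end{equation}
Since $\eta$ is arbitrary, this proves the first equality. For the second, we deduce from \eqref{eq:V} that $R_wf\le b+\eta$ for some $w$.

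Suppose first that $\rho<1$. Put $\varphi_k=f\one_{\{V=k\}}$ and $b_k=b+\eta(1-2^{-k})$. We construct bounded clocks $N_0,N_1,\dots$ such that
\[
F_k:=\sum_{i<k}R_{N_i}\varphi_i\le b_k\qquad\text{for all }k.
\]
This holds for $k=0$. Suppose that it holds for $k$. As the clocks are bounded, $F_k-\sum_{i<k}\varphi_i$ is a finite sum of terms $P^nv-v$ with $v$ bounded. Adding such terms does not change $\bar m$. So $h=b_k-F_k\ge0$ satisfies
\[
\bar m(\varphi_k-h)=\bar m(f\one_{\{V\le k\}})-b_k\le0.
\]
Lemma \ref{lem:fill} gives a bounded clock $N_k$ with $R_{N_k}\varphi_k\le h+b_{k+1}-b_k$, that is, $F_{k+1}\le b_{k+1}$. The clock $N$ which equals $N_k$ on $\{V=k\}$ satisfies
\[
R_Nf=\sum_kR_{N_k}\varphi_k\le b+\eta.
\]

For general $g$, attach an independent fair coin to each symbol. This gives a $g$-function on $A\times\{0,1\}$ whose atoms have mass at most $1/2$. Write its pasts as $(x,\omega)$. Its transition operator acts as $P$ on functions of $x$, so \eqref{eq:V} still holds. The previous paragraph gives a clock $N$ on the extended pasts with $R_Nf(x,\omega)\le b+\eta$. Let $\kappa$ be the law of a past of fair coins, and put $w_n(x)=\kappa\{\omega:N(x,\omega)=n\}$. If the initial coin past has law $\kappa$, then the coin past at time $n$ has law $\kappa$ and is independent of $y_{<n}$. Hence
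\[
R_wf(x)=\int R_Nf(x,\omega)\,d\kappa(\omega)\le b+\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:01} and \ref{cor:set}]
Corollary \ref{cor:01} combines parts (a) and (c) of Theorem \ref{th:cand} with Theorem \ref{th:main} for $f=1$.

By Theorem \ref{th:main}, a compatible $\nu$ satisfies $\nu\le\Lambda$. Conversely, suppose that $\nu\le\Lambda$. For Borel $\phi:\XX^-\to[0,1]$, the functions $f_\pm=\frac12(1\pm(\phi-P\phi))$ have $\Lambda(f_\pm)\le1/2$. This forces $\nu(P\phi)=\nu(\phi)$, so $\nu\in\M_T(g)$. Finally, $\Lambda(f)+\Lambda(1-f)$ equals $0$ if $\M_T(g)$ is empty, and $1+\sup_\mu\mu(f)-\inf_\mu\mu(f)$ otherwise. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Candidates exist, so (ii) implies (i).

\emph{(iii) implies (ii).}
Put $t_n=\log d(n)+2\log n$. We first show that
\begin{equation}\label{eq:io}
\PP(S_n>t_n\text{ infinitely often})=1.
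\end{equation}
With $r=(|A|-1)\epsilon$ and $U_i$ i.i.d.\ uniform on $[0,1]$, we may write
\[
S_n=n\log\frac1{1-r}+\log\frac{1-r}\epsilon\ \sum_{i=1}^n\one_{\{U_i\le r\}}.
\]
Define $S_n'$ by replacing the indicators with $\one_{\{U_i\le r_i\}}$, where $r_i=r+\frac12(1-r)i^{-3/4}$. A sum of independent indicators whose mean diverges is almost surely equivalent to its mean. Since $1-r>\epsilon$, it follows that $(S_n'-S_n)/n^{1/4}$ tends to a positive constant. By (iii), $S_n'>t_n$ infinitely often, almost surely. The $r_i$ stay in a compact subset of $(0,1)$ and $\sum_i(r_i-r)^2<\infty$. So the laws of $(S_n)$ and $(S'_n)$ are equivalent by Kakutani's theorem \cite{Kak}, and \eqref{eq:io} follows.

Let $\nu$ be a candidate. The inequality $\nu([va])\ge\epsilon\nu([v])$ for cylinders is inherited from the $\bar\mu^{x,k}$. Hence $\nu\in\M_T(\gamma)$ for some $g$-function $\gamma\ge\epsilon$. Put
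\[
I_n(y)=-\sum_{i=1}^n\log\gamma(y_{-i}|y_{<-i}).
\]
Then $e^{-I_n}$ is the conditional probability of the string $y_{-n}^{-1}$ given $y_{<-n}$. For large $n$ this gives
\[
\nu\big(y_{-n}^{-1}\in\D_g^n,\ I_n>t_n\big)\le|\D_g^n|e^{-t_n}\le n^{-2}.
\]
By Borel--Cantelli, $I_n\le t_n$ eventually, almost everywhere on $\{y_{<0}\in\D_g\}$. We show that $I_n>t_n$ infinitely often, $\nu$-almost surely. Then $\nu(\D_g)=0$, and $\nu$ is compatible by Theorem \ref{th:cand}(b).

By Birkhoff's theorem, $I_n/n$ converges almost surely to an invariant function $\mathsf h$. By \eqref{eq:io} and the law of large numbers, $\liminf t_n/n\le H$. This settles the event $\{\mathsf h>H\}$. If $B=\{\mathsf h\le H\}$ has positive measure, then $\nu_B=\nu(\cdot|B)$ belongs to $\M_T(\gamma)$. Writing $\operatorname{Ent}$ for Shannon entropy, we have
\[
\int\operatorname{Ent}\big(\gamma(\cdot|y_{<0})\big)\,d\nu_B=\int I_1\,d\nu_B=\int\mathsf h\,d\nu_B\le H.
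\]
Entropy is strictly concave on the simplex $\{q\in\mathcal P(A):q\ge\epsilon\}$, whose vertices are the permutations of $p$. Its minimum there is thus $H$, attained only at the vertices. So $\gamma(\cdot|y_{<i})$ is $\nu_B$-almost surely a permutation of $p$. The conditional law of $-\log\gamma(y_i|y_{<i})$ given $y_{<i}$ is then the law of $S_1$, and these variables are i.i.d. Under $\nu_B$ the sequence $(I_n)$ therefore has the law of $(S_n)$, and \eqref{eq:io} settles the event $B$.

\emph{(i) implies (iii).}
Suppose that (iii) fails, and let $\pi=p^{\otimes\ZZ}$. For some $n_0$, the set
\[
K_0=\Big\{x\in\XX^-:\ \prod_{i=1}^np(x_{-i})\ge\frac1{d(n)}\text{ for all }n\ge n_0\Big\}
\]
has positive $\pi$-measure. The products sum to $1$ over $A^n$, so $|K_0^n|\le d(n)$ for $n\ge n_0$.

Let $G$ be the set of pasts in which every finite string occurs with limiting frequency equal to its $\pi$-probability. Then $\pi(G)=1$, and $\{y:y_{<0}\in G\}$ is invariant. By dominated convergence, $\pi$ is the only stationary probability measure carried by $G$. Choose a compact $K\subset K_0\cap G$ with $\pi(K)>0$. Let $g(\cdot|x)$ be uniform for $x\in K$, and equal to $p$ otherwise. Then $g\ge\epsilon$, and $g$ is constant on every cylinder which misses $K$. In particular $\D_g\subset K$, so $|\D_g^n|\le d(n)$ for $n\ge n_0$.

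The measure $\pi$ is not compatible with $g$, since $\pi(K)>0$ and $p$ is not uniform. Suppose that $\mu\in\M_T(g)$. If $\mu(K)=0$, then $\mu=\pi$. If $\mu(K)>0$, then $\mu(\cdot|G)$ is a $g$-measure and equals $\pi$. Both cases are impossible, so (i) fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCR} L. Beznea, I. C\^impean and M. R\"ockner, \emph{A new approach to the existence of invariant measures for Markovian semigroups}, arXiv:1508.06863.
\bibitem{Bishop} E. Bishop, \emph{An upcrossing inequality with applications}, Michigan Math. J. 13 (1966).
\bibitem{CCNPP} P. C\'enac, B. Chauvin, C. No\^us, F. Paccaut and N. Pouyanne, \emph{Variable Length Memory Chains: characterization of stationary probability measures}, arXiv:2004.07893.
\bibitem{CO} R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. 4 (1960).
\bibitem{Chen} R. Chen, \emph{Decompositions and measures on countable Borel equivalence relations}, arXiv:1801.02767.
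\bibitem{DF} W. Doeblin and R. Fortet, \emph{Sur des cha\^ines \`a liaisons compl\`etes}, Bull. Soc. Math. France 65 (1937).
\bibitem{Feller} W. Feller, \emph{The law of the iterated logarithm for identically distributed random variables}, Ann. of Math. 47 (1946).
\bibitem{FGP} R. F. Ferreira, S. Gallo and F. Paccaut, \emph{Non-regular $g$-measures and variable length memory chains}, arXiv:1907.02442.
\bibitem{GP} S. Gallo and F. Paccaut, \emph{On non-regular $g$-measures}, Nonlinearity 26 (2013), arXiv:1209.3141.
\bibitem{Hoch} M. Hochman, \emph{Every Borel automorphism without finite invariant measures admits a two-set generator}, arXiv:1508.02335.
\bibitem{IM} M. J. Inselmann and B. D. Miller, \emph{Recurrence and the existence of invariant measures}, arXiv:2002.09308.
\bibitem{Kak} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948).
\bibitem{KW} S. Kalikow and B. Weiss, \emph{Fluctuations of ergodic averages}, Illinois J. Math. 43 (1999).
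\bibitem{Keane} M. Keane, \emph{Strongly mixing $g$-measures}, Invent. Math. 16 (1972).
\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{LS} A. Lasota and T. Szarek, \emph{Lower bound technique in the theory of a stochastic differential equation}, J. Differential Equations 231 (2006).
\bibitem{Las} J. B. Lasserre, \emph{Quasi-Feller Markov chains}, J. Appl. Math. Stochastic Anal. 13 (2000), 15--24.
\bibitem{Miller} B. D. Miller, \emph{On the existence of cocycle-invariant Borel probability measures}, arXiv:2002.09294.
\bibitem{Nad} M. G. Nadkarni, \emph{On the existence of a finite invariant measure}, Proc. Indian Acad. Sci. Math. Sci. 100 (1990).
\end{thebibliography}

\end{document}
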